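\documentclass[a4paper,twoside]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}

\begin{document}

\title{Sharp Convergence Rate and Initial Layers in the Diffusion Limit of the Vlasov-Maxwell-Boltzmann System}
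\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We determine the rate at which classical solutions of the two-species Vlasov-Maxwell-Boltzmann system near a Maxwellian in $\R^3$ approach the solution of the incompressible Navier-Stokes-Maxwell-Fourier system. For ill-prepared data, the difference is the sum of an explicit acoustic wave, an explicit collisional layer, and an error of size $\eps(1+t)^{-3/4}$ for all $t\ge0$. This improves the rate $\eps|\ln\eps|^2(1+t)^{-1/2}$ of Yang and Zhong, under weaker assumptions. A matching lower bound holds whenever the initial electromagnetic field is nonzero. If the data are only small in a Sobolev space, with no integrability, the non-acoustic part of the error is still $O(\eps)$ globally in time.
\end{abstract}

\tableofcontents

\section{Introduction}

A dilute plasma of positive and negative particles, which collide and move in the electromagnetic field they generate, is described by the two-species Vlasov-Maxwell-Boltzmann (VMB) system. In the diffusive scaling of \cite{AS,YZ} it reads
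\begin{equation}\label{VMB0}
\left\{\begin{aligned}
&\dt F^{\pm}_{\eps}+\frac1\eps v\cdot\nabla_xF^{\pm}_{\eps}\pm\frac1\eps(\eps E_\eps+v\times B_\eps)\cdot\nabla_vF^{\pm}_{\eps}=\frac1{\eps^2}Q(F^\pm_\eps,F^+_\eps+F^-_\eps),\\
&\dt E_\eps-\nabla_x\times B_\eps=-\frac1{\eps^2}\int_{\R^3}(F^+_\eps-F^-_\eps)v\,dv,\qquad \dt B_\eps+\nabla_x\times E_\eps=0,\\
&\Div E_\eps=\frac1\eps\int_{\R^3}(F^+_\eps-F^-_\eps)\,dv,\qquad \Div B_\eps=0 .
\end{aligned}\right.
\end{equation}
Here $\eps\in(0,1)$, $(t,x,v)\in\R_+\times\R^3\times\R^3$, and $Q$ is the hard sphere collision operator
$$
Q(F,G)=\int_{\R^3}\int_{\mathbb S^2}|(v-v_*)\cdot\omega|\big(F(v')G(v'_*)-F(v)G(v_*)\big)\,d\omega\,dv_*,
$$
with $v'=v-[(v-v_*)\cdot\omega]\omega$ and $v'_*=v_*+[(v-v_*)\cdot\omega]\omega$.

For fixed $\eps$, global classical solutions near a Maxwellian were constructed by Guo \cite{Guo} on the torus and by Strain \cite{Strain} in $\R^3$. Their decay and the spectrum of the linearized system were studied in \cite{DS,LYZ}. For the Boltzmann equation, the limit $\eps\to0$ goes back to \cite{BGL,BU}. For the VMB system it was treated by Jang \cite{Jang} in a different scaling, by Ars\'enio and Saint-Raymond \cite{AS} for renormalized solutions, by Jiang and Luo \cite{JL} and Jiang and Lei \cite{JLei} for classical solutions, and by Jiang, Luo and Zhang \cite{JLZ} through a Hilbert expansion.

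The closest work is that of Yang and Zhong \cite{YZ}. By spectral analysis they obtained the convergence rate
\begin{equation}\label{YZrate}
\eps|\ln\eps|^2(1+t)^{-\frac12}+\Big(1+\frac t\eps\Big)^{-1}
\end{equation}
for ill-prepared data, and $\eps|\ln\eps|(1+t)^{-1/2}$ for well-prepared data. To our knowledge these are the best rates available for such data. The factor $|\ln\eps|^2$ also appears in the recent result \cite{LZ} on the relativistic Boltzmann equation. For the one-species VMB system in another scaling, Chen, Yang and Zhong \cite{CYZ} obtain an $L^\infty$ error without logarithm for well-prepared data, and for general data after the initial layers are subtracted. There the fast waves are of Klein-Gordon type and have integrable dispersive decay, which is not true of the sound waves of \eqref{VMB0}. In this paper we show that the exact rate for \eqref{VMB0} is $\eps(1+t)^{-3/4}$.

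We use the formulation of \cite{YZ}. Let $M=(2\pi)^{-3/2}e^{-|v|^2/2}$, $\chi_0=\sqrt M$, $\chi_4=(|v|^2-3)\chi_0/\sqrt6$, and write
$$F^+_\eps+F^-_\eps=M+\eps\chi_0f_\eps,\qquad F^+_\eps-F^-_\eps=\eps\chi_0g_\eps .$$
Set $\Gamma(f,g)=\chi_0^{-1}Q(\chi_0f,\chi_0g)$, $Lf=\Gamma(\chi_0,f)+\Gamma(f,\chi_0)$ and $L_1f=\Gamma(f,\chi_0)$. From now on $\nabla=\nabla_x$. Then $U_\eps=(f_\eps,g_\eps,E_\eps,B_\eps)$ solves
\begin{equation}\label{VMB}
\left\{\begin{aligned}
&\dt f_\eps+\frac1\eps v\cdot\nabla f_\eps-\frac1{\eps^2}Lf_\eps=H^1_\eps,\\
&\dt g_\eps+\frac1\eps v\cdot\nabla g_\eps-\frac1{\eps^2}L_1g_\eps-\frac1\eps v\chi_0\cdot E_\eps=H^2_\eps,\\
&\dt E_\eps-\nabla\times B_\eps=-\frac1\eps(g_\eps,v\chi_0),\qquad \dt B_\eps+\nabla\times E_\eps=0,\\
&\Div E_\eps=(g_\eps,\chi_0),\qquad \Div B_\eps=0,
\end{aligned}\right.
\end{equation}
where $(\cdot,\cdot)$ and $\|\cdot\|$ are the inner product and norm of $L^2(\R^3_v)$, and
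\begin{align*}
H^1_\eps&=E_\eps\cdot\Big(\frac v2-\nabla_v\Big)g_\eps-\frac1\eps(v\times B_\eps)\cdot\nabla_vg_\eps+\frac1\eps\Gamma(f_\eps,f_\eps),\\
H^2_\eps&=E_\eps\cdot\Big(\frac v2-\nabla_v\Big)f_\eps-\frac1\eps(v\times B_\eps)\cdot\nabla_vf_\eps+\frac1\eps\Gamma(g_\eps,f_\eps).
\end{align*}
The initial datum $U_0=(f_0,g_0,E_0,B_0)$ does not depend on $\eps$ and always satisfies the last line of \eqref{VMB}.

We recall the standard properties of the collision operators \cite{CIP,Guo,UY}. Let $\nu(v)\sim1+|v|$ be the collision frequency. The operators $L$ and $L_1$ are self-adjoint with domain $\{h:\nu h\in L^2\}$ and commute with orthogonal changes of $v$. Their null spaces are $N_0={\rm span}\{\chi_0,v\chi_0,\chi_4\}$ and $N_1={\rm span}\{\chi_0\}$. Let $P_0$ and $P_d$ be the orthogonal projections onto these spaces, and put $P_1=I-P_0$, $P_r=I-P_d$. Then $P_0\Gamma(h,h)=0$, $P_d\Gamma(h,h')=0$, and for some $\mu>0$
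\begin{gather}
-(Lh,h)\ge\mu\|\nu^{\frac12}P_1h\|^2,\qquad -(L_1h,h)\ge\mu\|\nu^{\frac12}P_rh\|^2,\label{coer}\\
\|\nu^{-\beta}\Gamma(h,h')\|\le C\big(\|\nu^{1-\beta}h\|\|h'\|+\|h\|\|\nu^{1-\beta}h'\|\big),\qquad \beta=\tfrac12,\,1.\label{Gam}
\end{gather}

Let $\QQ=\nabla\Delta^{-1}\Div$ and $\PP=I-\QQ$, and put
$$\tilde h_0=\sqrt{\tfrac25}\chi_0-\sqrt{\tfrac35}\chi_4,\qquad \tilde h_1=\sqrt{\tfrac35}\chi_0+\sqrt{\tfrac25}\chi_4 .$$
The limit of $U_\eps$ is $\bar U=(\bar f,\bar\rho\chi_0,\bar E,\bar B)$, where $\bar f=\bar n\chi_0+\bar m\cdot v\chi_0+\bar q\chi_4$ and the coefficients solve the incompressible Navier-Stokes-Maxwell-Fourier (NSMF) system\footnote{All references to \cite{YZ} are to its arXiv version. There the term $\eta\,\bar m\times\bar B$ in Ohm's law is printed with the opposite sign. The sign in \eqref{NSMF} is derived in Lemma \ref{const} and is the usual one \cite{AS}.}
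\begin{equation}\label{NSMF}
\left\{\begin{aligned}
&\dt\bar m+\Div(\bar m\otimes\bar m)-\kappa_0\Delta\bar m+\nabla\bar p=\bar\rho\bar E+\bar j\times\bar B,\qquad\Div\bar m=0,\\
&\dt\bar q+\Div(\bar q\bar m)-\kappa_1\Delta\bar q=0,\qquad \bar n+\sqrt{\tfrac23}\,\bar q=0,\\
&\dt\bar E-\nabla\times\bar B=-\bar j,\quad \dt\bar B+\nabla\times\bar E=0,\quad\Div\bar E=\bar\rho,\quad\Div\bar B=0,\\
&\bar j=\bar\rho\bar m+\eta(\bar E+\bar m\times\bar B-\nabla\bar\rho),\\
&(\bar m,\bar q,\bar E,\bar B)(0)=\Big(\PP(f_0,v\chi_0),-\sqrt{\tfrac35}(f_0,\tilde h_0),E_0,B_0\Big).
\end{aligned}\right.
\end{equation}
The transport coefficients are the positive numbers
$$
\kappa_0=-(L^{-1}(v_1v_2\chi_0),v_1v_2\chi_0),\quad \kappa_1=-\tfrac35(L^{-1}P_1(v_1\chi_4),v_1\chi_4),\quad \eta=-(L_1^{-1}(v_1\chi_0),v_1\chi_0).
$$

Following \cite{YZ}, we isolate the acoustic part of $U=(f,g,E,B)$ by
$$
P_{||}f=(f,\tilde h_1)\tilde h_1+\QQ(f,v\chi_0)\cdot v\chi_0,\qquad P_{||}U=(P_{||}f,0,0,0),\qquad P_\bot U=U-P_{||}U .
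$$
There are two initial layers. Put $c_0=\sqrt{5/3}$ and $\kappa_2=\frac23\kappa_0+\frac13\kappa_1$, and let $(\sigma^{ac},w^{ac})$ solve the linear system
\begin{equation}\label{aclin}
\dt\sigma^{ac}+\frac{c_0}\eps\Div w^{ac}=\kappa_2\Delta\sigma^{ac},\qquad \dt w^{ac}+\frac{c_0}\eps\nabla\sigma^{ac}=\kappa_2\Delta w^{ac},
\end{equation}
with data $\sigma^{ac}(0)=(f_0,\tilde h_1)$ and $w^{ac}(0)=\QQ(f_0,v\chi_0)$. The acoustic layer, the collisional layer and the remaining error are
\begin{gather*}
U^{ac}_\eps=(\sigma^{ac}\tilde h_1+w^{ac}\cdot v\chi_0,0,0,0),\qquad U^{col}_\eps=\big(e^{tL/\eps^2}P_1f_0,\,e^{tL_1/\eps^2}P_rg_0,\,0,0\big),\\
U^{err}_\eps=U_\eps-\bar U-U^{ac}_\eps-U^{col}_\eps .
\end{gather*}
Both layers vanish if the data are \emph{well prepared}, that is, if $P_{||}f_0=P_1f_0=P_rg_0=0$.

The spaces $L^p$, $H^l$ and $W^{l,p}$ refer to the variable $x$, with values in $L^2(\R^3_v)$ for functions that depend on $v$. We set
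$$
\|U\|^2_{D^l}=\sum_{|\alpha|+|\beta|\le l}\|\partial^\alpha_x\partial^\beta_v(f,g)\|^2_{L^2}+\|(E,B)\|^2_{H^l},\qquad
\|U\|_{\cX^k}=\|P_{||}U\|_{W^{k,\infty}}+\|P_\bot U\|_{H^k}.
$$
The rate \eqref{YZrate} is measured in $\cX^2$. The constants $C,c>0$ never depend on $\eps$, $t$ or $U_0$.

Our main results are the following. In each of them $U_\eps$ is the global solution of \eqref{VMB} provided by Lemma \ref{energy}, and $\bar U$ is given by the unique solution of \eqref{NSMF} in $L^\infty(0,\infty;H^{k+3})$, whose existence is part of the proof.

\begin{thm}\label{thm1}
For every integer $k\ge1$ there is $\delta_0>0$ with the following property. Suppose that $\|U_0\|_{D^{k+5}}\le\delta_0$ and $U_0\in L^1$, and put $K=\|U_0\|_{D^{k+5}}+\|U_0\|_{L^1}$. Then for all $\eps\in(0,1)$ and $t\ge0$,
\begin{equation}\label{main}
\|U^{err}_\eps(t)\|_{\cX^k}\le CK(1+K)\,\eps\,(1+t)^{-\frac34}.
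\end{equation}
In particular, for well-prepared data $\|U_\eps(t)-\bar U(t)\|_{\cX^k}$ obeys the same bound. For general data with $P_0f_0\in W^{k+3,1}$,
\begin{equation}\label{main2}
\|U_\eps(t)-\bar U(t)\|_{\cX^k}\le CK(1+K)\,\eps\,(1+t)^{-\frac34}+C\big(K+\|P_0f_0\|_{W^{k+3,1}}\big)\Big(1+\frac t\eps\Big)^{-1}(1+t)^{-1}.
\end{equation}
\end{thm}

\begin{thm}\label{thm2}
Let $U_0$ satisfy $\|U_0\|_{D^{k+5}}\le\delta_0$, $U_0\in L^1$ and $(E_0,B_0)\ne0$. There is $T_0\ge1$, depending on $U_0$ but not on $\eps$, such that
\begin{equation}\label{lower}
\big\|(f_\eps(t)-\bar f(t),\tilde h_0)\big\|_{L^2}\ge\frac15(16\pi\kappa_1)^{-\frac34}\,\|(E_0,B_0)\|^2_{L^2}\;\eps\,t^{-\frac34}
\end{equation}
for all $\eps\in(0,1)$ and $t\ge T_0\eps^{-2}$. If $P_{||}f_0=0$, then \eqref{lower} holds for all $\eps\in(0,1)$ and $t\ge T_0$.
\end{thm}

The layers have no component along $\tilde h_0$, so \eqref{lower} is also a lower bound for $\|U^{err}_\eps\|_{\cX^k}$. Hence $\sup_t(1+t)^{3/4}\|U^{err}_\eps(t)\|_{\cX^k}$ lies between two positive multiples of $\eps$ for every such datum. For well-prepared data with $(E_0,B_0)\ne0$, the error is exactly of order $\eps t^{-3/4}$ at every time $t\ge T_0$.

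\begin{thm}\label{thm3}
For every integer $k\ge1$ there is $\delta_0>0$ such that, if $K_0=\|U_0\|_{D^{k+3}}\le\delta_0$, then for all $\eps\in(0,1)$ and $t\ge0$,
\begin{equation}\label{noL1}
\|P_\bot U^{err}_\eps(t)\|_{H^k}\le CK_0\,\eps,\qquad \|P_{||}U^{err}_\eps(t)\|_{W^{k-1,\infty}}\le CK_0\,\eps\ln\frac2\eps .
\end{equation}
If moreover $P_{||}f_0=0$, then $\|U^{err}_\eps(t)\|_{\cX^k}\le CK_0\,\eps$.
\end{thm}

\begin{remark}
Theorem 1.2 of \cite{YZ} assumes that the data are small in $L^1$ and in the space $D^9$ with velocity weight $\nu$. For the same norm $\cX^2$, Theorem \ref{thm1} needs seven derivatives, no weight, and no smallness in $L^1$. It also shows that the solenoidal velocity, the $\tilde h_0$ moment, the charge and the fields have no initial layer: they converge at rate $\eps$ up to $t=0$, however the data are prepared. We do not claim that the logarithm in \eqref{noL1}, where no integrability is assumed, is necessary.
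\end{remark}

\begin{remark}
The condition $P_0f_0\in W^{k+3,1}$ in \eqref{main2} serves only to bound the explicit wave $U^{ac}_\eps$. It is not listed in \cite[Theorem 1.2]{YZ}, but it enters the proof there through \cite[Lemma 3.8]{YZ}, and some condition of this kind is needed.

To see this, fix $l\ge k+5$ and $\varphi\in C_c^\infty(-1,1)$ with $\varphi(0)=0$ and $\varphi'(0)=1$. For $\lambda\ge2$ and $R=\lambda^{l+1}$, take $U_0=(\sigma_0\tilde h_1,0,0,0)$ with $\sigma_0(x)=\delta\lambda R^{-2}\varphi(\lambda(|x|-R))$ and $\delta$ small. Then $\|\sigma_0\|_{H^l\cap L^1}\le C\delta$ uniformly in $\lambda$. Let $t=\eps R/c_0$ and $\eps\to0$. By \eqref{main} and the formula for radial waves,
$$(f_\eps,\tilde h_1)(t,0)\to\partial_r(r\sigma_0)|_{r=R}=\delta\lambda^2/R,$$
whereas $(1+t/\eps)^{-1}\le c_0/R$. So the coefficient of $(1+t/\eps)^{-1}$ cannot be bounded in terms of the $D^l\cap L^1$ norm alone, with or without velocity weights.
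\end{remark}

We now describe the proof. The logarithms in \eqref{YZrate} come from integrating the dispersive bound $(1+t/\eps)^{-1}$ in time. We avoid this in two different ways, working with the moment equations instead of the spectrum of the kinetic operator.

For the slow variables we use no dispersion at all. The acoustic variables can be written as $\eps(\dt Z+Z')$, and so can every term through which they or the microscopic part act on the slow variables. One integration by parts in time then gains the factor $\eps$. This is the averaging method of the low Mach number limit \cite{Sch,LM}. In particular, Cheng \cite{Cheng} used it to get the rate $\eps$ for the slow part of the Euler equations with ill-prepared data. Here it must be carried out globally in time and together with the Maxwell equations, which have no smoothing. For this we write the Lorentz force in conservative form, as in \cite{AS}.

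In the equation for the acoustic variables, the products of a sound wave with other unknowns may be resonant. For these we share the dispersive decay between the propagator and the wave. This replaces the logarithmic integral by
$$
\int_0^t\Big(\frac\eps{t-s}\Big)^{1-\alpha}\Big(\frac\eps s\Big)^{\alpha}ds=\frac{\pi\eps}{\sin\pi\alpha},\qquad0<\alpha<1 .
$$

The lower bound comes from Joule heating. The energy of the field is eventually turned into heat. This is an effect of order $\eps$ which is absent from \eqref{NSMF}, and it leaves a heat kernel of nonzero mass in the error.

Apart from \eqref{coer}, \eqref{Gam} and textbook harmonic analysis, the only result used without proof is the uniform energy inequality of \cite{YZ}, stated as Lemma \ref{energy}.

Section \ref{sect2} contains the linear estimates. In Section \ref{sect3} we derive the fluid equations, with remainders, that the moments of $U_\eps$ satisfy. The theorems are proved in Section \ref{sect4}.

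\section{Linear analysis}\label{sect2}

\subsection{Norms and the heat semigroup}

Throughout, $\jb t=1+t$, $|D|=\sqrt{-\Delta}$ and $\gamma\in\{0,\frac34\}$. The symbol $\cR$ denotes any Fourier multiplier whose symbol is homogeneous of degree zero and smooth away from the origin. For $y=y(t)\ge0$ and $h=h(t,x)$ we put
$$
[y]_\gamma=\sup_{t\ge0}\jb t^\gamma\|y\|_{L^2(t,\infty)},\qquad
\tn h_{l,\gamma}=\sup_{t\ge0}\jb t^\gamma\|h(t)\|_{H^l}+\big[\|\nabla h\|_{H^l}\big]_\gamma .
$$
The Cauchy-Schwarz inequality on dyadic intervals gives
\begin{equation}\label{L1t}
\|y\|_{L^1(0,\infty)}\le C[y]_{3/4}.
\end{equation}

To keep track of low frequencies we use, for integers $l\ge0$ and real $\beta\ge0$,
$$
\|h\|_{l,\beta}=\|h\|_{H^l}+\sup_{0<r\le1}r^{-\beta}\|\hat h\|_{L^2(|\xi|\le r)}.
$$
This norm increases with $l$ and $\beta$, it is equivalent to the $H^l$ norm when $\beta=0$, and every $\cR$ is bounded for it. By the definition and the Hausdorff-Young inequality,
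\begin{equation}\label{low}
\|\nabla h\|_{l,\beta+1}\le C\|h\|_{l+1,\beta},\qquad\|h\|_{l,\frac12}\le C\|h\|_{H^l\cap L^{3/2}},\qquad\|h\|_{l,\frac32}\le C\|h\|_{H^l\cap L^1}.
\end{equation}
Summation over dyadic shells in $\xi$ gives
\begin{equation}\label{heat}
\|e^{ct\Delta}h\|_{H^l}\le C\jb t^{-\frac\beta2}\|h\|_{l,\beta},\qquad\||D|^{-1}h\|_{L^2}\le C\|h\|_{0,\frac32}.
\end{equation}
For $t\ge1$, the norm $\|h\|_{l,\beta}$ in \eqref{heat} may be replaced by $\|h\|_{0,\beta}$.

Let $l'\ge2$, $0\le l\le l'$ and $h\in L^6$. Sobolev's inequality gives $\|h\|_{L^6}+\|h\|_{W^{l'-2,\infty}}\le C\|\nabla h\|_{H^{l'-1}}$. With the Leibniz rule and \eqref{low} this yields
\begin{equation}\label{prod}
\|hh'\|_{l,\frac12}\le C\|\nabla h\|_{H^{l'-1}}\|h'\|_{H^l},\qquad\|hh'\|_{H^l\cap L^1}\le C\|h\|_{H^{l'}}\|h'\|_{H^l}.
\end{equation}
The same bounds hold for bounded bilinear maps of $L^2(\R^3_v)$-valued functions.

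\begin{lem}\label{heatlem}
Let $l\ge1$ and $c>0$. Define $\mathcal Ih$ by $\widehat{\mathcal Ih}(t)=\int_0^te^{-c|\xi|^2(t-s)}|\hat h(s)|\,ds$, and let $y_c(t)=\int_0^te^{-c(t-s)}y(s)\,ds$. Then
\begin{gather}
\tn{e^{ct\Delta}h_0}_{l,\gamma}\le C\|h_0\|_{l,2\gamma},\qquad\tn{\mathcal Ih}_{l,\gamma}\le C\big[\|h\|_{l-1,\frac32}\big]_\gamma,\label{I1}\\
\sup_t\jb t^\gamma y_c\le C\min\Big\{\sup_t\jb t^\gamma y,\ [y]_\gamma\Big\},\qquad[y_c]_\gamma\le C[y]_\gamma.\label{I2}
\end{gather}
\end{lem}

\begin{proof}
The first bound follows from \eqref{heat} and the identity
\begin{equation}\label{heatid}
2c\int_t^\infty\|\nabla e^{cs\Delta}h_0\|^2_{H^l}\,ds=\|e^{ct\Delta}h_0\|^2_{H^l}.
\end{equation}

For the second, put $y=\|h\|_{l-1,3/2}$ and first let $\gamma=0$. For $|\xi|\ge1$ we use
$$|\xi|\,\|\widehat{\mathcal Ih}\|_{L^\infty_t}+|\xi|^2\|\widehat{\mathcal Ih}\|_{L^2_t}\le C\|\hat h\|_{L^2_t}.$$
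By \eqref{heat}, the parts of $\mathcal Ih$ and $\nabla\mathcal Ih$ with $|\xi|\le1$ are bounded in $L^2$ by the convolutions of $y$ with $C\jb t^{-3/4}\in L^2_t$ and $C\jb t^{-5/4}\in L^1_t$, respectively. This settles the case $\gamma=0$.

For $\gamma=\frac34$ it remains to consider times $t\ge2$. Split $h$ into its parts supported in $s>t/2$ and in $s\le t/2$. The case $\gamma=0$ bounds the contribution of the first part by $C\|y\|_{L^2(t/2,\infty)}$. At time $t$, the contribution of the second part has $H^l$ norm at most $C\jb t^{-3/4}\|y\|_{L^1}$. Afterwards it evolves by the heat flow, so \eqref{heatid} and \eqref{L1t} finish the proof of \eqref{I1}.

Young's inequality and the same splitting give \eqref{I2}.
\end{proof}

\subsection{Semigroup of the linear NSMF system}

For a source $\Phi=(\Phi_1,\Phi_2,\Phi_3)$ with values in $\R^3\times\R\times\R^3$, consider the following system for $S=(u,\theta,\rho,E,B)$:
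\begin{equation}\label{lin}
\left\{\begin{aligned}
&\dt u-\kappa_0\Delta u=\PP\Phi_1,\qquad\dt\theta-\kappa_1\Delta\theta=\Phi_2,\\
&\dt E-\nabla\times B+\eta(E-\nabla\rho)=\Phi_3,\qquad\dt B+\nabla\times E=0,\qquad\rho=\Div E .
\end{aligned}\right.
\end{equation}
We write $\Phi^\sharp=(\Phi_1,\Phi_2,\nabla\Phi_3)$.

\begin{lem}\label{linlem}
Let $k\ge1$ and $R\in C([0,\infty);L^2)$. If $S\in C([0,\infty);L^2)$ solves \eqref{lin} with $S(0)=0$ and $\Phi=\dt R+F$, then $\tn S_{k,\gamma}\le C\cN_\gamma(R,F)$, where
$$
\cN_\gamma(R,F)=\sup_t\jb t^\gamma\|(R^\sharp,R_3)\|_{H^k}+\|R^\sharp(0)\|_{0,2\gamma}+\Big[\|R^\sharp\|_{H^{k+1}}+\|F^\sharp\|_{k-1,\frac32}+\|F_3\|_{H^{k+1}}\Big]_\gamma .
$$
\end{lem}

\begin{proof}
Let $T(t,\xi)\hat\Phi$ be the solution of the Fourier transformed homogeneous system with data $(\widehat{\PP\Phi_1},\hat\Phi_2,i\xi\cdot\hat\Phi_3,\hat\Phi_3,0)$. We claim that
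\begin{equation}\label{symb}
|\dt^lT(t,\xi)\hat\Phi|\le C|\xi|^{2l}e^{-c|\xi|^2t}|\widehat{\Phi^\sharp}|+C(1+|\xi|)^le^{-ct}|\hat\Phi_3|,\qquad l=0,1.
\end{equation}
This is clear for the components $u$ and $\theta$. It is also clear for $\rho$ and the longitudinal part of $E$, which are multiplied by $e^{-\eta(1+|\xi|^2)t}$.

If $\hat\Phi_3\perp\xi$, then $\hat E=y'\hat\Phi_3$ and $\hat B=-iy\,\xi\times\hat\Phi_3$, where
$$
y(t)=\int_0^te^{\lambda_+s+\lambda_-(t-s)}ds,\qquad\lambda_\pm=\frac{-\eta\pm\sqrt{\eta^2-4|\xi|^2}}2 .
$$
For $|\xi|\le\eta/4$ we have $-\lambda_+\sim|\xi|^2$, $-\lambda_-\sim1$ and $\lambda_+-\lambda_-\sim1$. Hence $|y^{(l)}|\le C(|\xi|^{2l}e^{-c|\xi|^2t}+e^{-ct})$ for $l=0,1,2$. For $|\xi|\ge\eta/4$ we have ${\rm Re}\,\lambda_\pm\le-2c$ and $|\lambda_\pm|\le C|\xi|$, and moreover $|\lambda_+-\lambda_-|\ge|\xi|$ when $|\xi|\ge\eta$. Hence $|y^{(l)}|\le C|\xi|^{l-1}e^{-ct}$ for $l=0,1,2$. These bounds prove \eqref{symb}.

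Duhamel's formula and an integration by parts give
$$
\hat S(t)=T(0)\hat R(t)-T(t)\hat R(0)+\int_0^t\Big(\dt T(t-s)\hat R(s)+T(t-s)\hat F(s)\Big)ds .
$$
Therefore $|\hat S(t)|$ is at most a constant times
\begin{align*}
&|\widehat{R^\sharp}(t)|+|\hat R_3(t)|+e^{-ct}|\hat R_3(0)|+e^{-c|\xi|^2t}|\widehat{R^\sharp}(0)|+\widehat{\mathcal I\Delta R^\sharp}(t)+\widehat{\mathcal IF^\sharp}(t)\\
&\qquad+\int_0^te^{-c(t-s)}\big((1+|\xi|)|\hat R_3|+|\hat F_3|\big)\,ds .
\end{align*}
The first three terms are bounded directly by $\cN_\gamma$. The next three are bounded by \eqref{I1}, since $\|\Delta R^\sharp\|_{k-1,2}\le C\|R^\sharp\|_{H^{k+1}}$. For the last we use \eqref{I2} and the fact that $\cN_\gamma$ controls $\sup_t\jb t^\gamma\|R_3\|_{H^{k+1}}$, $[\|\nabla R_3\|_{H^{k+1}}]_\gamma$ and $[\|F_3\|_{H^{k+1}}]_\gamma$.
\end{proof}

\subsection{Semigroup of the acoustic system}

A real function $\sigma$ and a real gradient field $w$ are encoded by
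\begin{equation}\label{z}
z=\sigma+i\cR_0w,\qquad\cR_0=|D|^{-1}\Div;\qquad\sigma={\rm Re}\,z,\qquad w=-\nabla|D|^{-1}{\rm Im}\,z .
\end{equation}
In this variable \eqref{aclin} becomes $\dt z=\cA z$, where $\cA=ic_0\eps^{-1}|D|+\kappa_2\Delta$.

\begin{lem}\label{disp}
Let $0<\alpha<1$ and $p=2/(2-\alpha)$. For $t>0$,
\begin{align}
\|\cR e^{t\cA}h\|_{L^4}&\le C(\eps/t)^{\frac12}\|h\|_{W^{2,4/3}},\label{d1}\\
\|\cR e^{t\cA}h\|_{L^\infty}&\le C_\alpha(\eps/t)^{1-\alpha}\jb t^{-\frac34}\|h\|_{W^{2,p}},\label{d2}\\
\|\cR e^{t\cA}h\|_{L^\infty}&\le C(1+t/\eps)^{-1}\jb t^{-1}\|h\|_{W^{3,1}\cap H^2}.\label{d3}
\end{align}
\end{lem}

\begin{proof}
Let $\Delta_j$, $j\in\mathbb Z$, be the homogeneous Littlewood-Paley projections, and put $\tau=c_0t/\eps$. By the dispersive estimate for the wave equation in $\R^3$ \cite[Chapter 8]{BCD}, the operator $\cR e^{i\tau|D|}\Delta_j$ maps $L^1$ to $L^\infty$ with norm at most $C2^{2j}\tau^{-1}$. Its norms from $L^2$ to $L^2$ and from $L^2$ to $L^\infty$ are at most $C$ and $C2^{3j/2}$. By interpolation, its norm from $L^{4/3}$ to $L^4$ is at most $C2^j\tau^{-1/2}$, and its norm from $L^p$ to $L^\infty$ is at most $C2^{(2-\alpha/2)j}\tau^{\alpha-1}$.

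For $1\le r\le\infty$ we also have \cite[Chapter 2]{BCD}
$$\|e^{\kappa_2t\Delta}\Delta_jh\|_{L^r}\le Ce^{-c4^jt}\min\{1,2^{-lj}\}\|h\|_{W^{l,r}}.$$
Finally, $\sum_j2^{\beta j}e^{-c4^jt}\min\{1,2^{-lj}\}\le C\jb t^{-\beta/2}$ for $0<\beta<l$. The choices $(\beta,l)=(1,2)$, $(2-\frac\alpha2,2)$ and $(2,3)$ give \eqref{d1}, \eqref{d2}, and \eqref{d3} for $t\ge\eps$. For $t\le\eps$, \eqref{d3} follows from $H^2\subset L^\infty$.
\end{proof}

\section{Fluid approximations}\label{sect3}

Fix $k\ge1$ and put $N=k+3$. From now on we omit the subscript $\eps$ when only one value of $\eps$ is involved. For a solution $U=(f,g,E,B)$ of \eqref{VMB}, set $\phi=\eps^{-1}P_1f$, $\psi=\eps^{-1}P_rg$, and
\begin{gather*}
\cD_l=\sum_{|\alpha|+|\beta|\le l}\|\nu^{\frac12}\partial^\alpha_x\partial^\beta_v(\phi,\psi)\|^2_{L^2}+\|\nabla(P_0f,P_dg)\|^2_{H^{l-1}}+\|E\|^2_{H^{l-1}}+\|\nabla B\|^2_{H^{l-2}},\\
\mathsf e(t)=\|U(t)\|_{D^N},\qquad \mathsf d(t)=\cD_N(t)^{\frac12}.
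\end{gather*}
In this section we assume that $\mathsf e\le1$ and $\mathsf d\in L^2(0,\infty)$. All estimates are at a fixed time.

\subsection{Moment equations}

Let $A_1=P_1(v\otimes v\,\chi_0)$ and $A_2=P_1(v\chi_4)$, and define
\begin{gather*}
n=(f,\chi_0),\qquad m=(f,v\chi_0),\qquad q=(f,\chi_4),\qquad\rho=(g,\chi_0),\\
\Pi=(\phi,A_1),\qquad\Xi=(\phi,A_2),\qquad j=(\psi,v\chi_0),\qquad\Lambda=\rho E+j\times B .
\end{gather*}
The \emph{slow variables} $S=(u,\theta,\rho,E,B)$ and the \emph{acoustic variables} $a=(\sigma,w)$ are given by
$$
u=\PP m,\qquad\theta=-\sqrt{\tfrac35}(f,\tilde h_0)=\tfrac35\Big(q-\sqrt{\tfrac23}\,n\Big),\qquad\sigma=(f,\tilde h_1),\qquad w=\QQ m .
$$
Thus $m=u+w$, $q=\theta+\sqrt{2/5}\,\sigma$ and $n+\sqrt{2/3}\,q=c_0\sigma$.

Integration by parts in $v$ gives
\begin{equation}\label{PH}
P_0H^1=\Lambda\cdot v\chi_0+\sqrt{\tfrac23}\,\eps(E\cdot j)\chi_4,\qquad P_dH^2=0 .
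\end{equation}
With $\Omega=\sqrt{2/3}\,\eps E\cdot j-\Div\Xi$, the moments of the first equation of \eqref{VMB} are therefore
\begin{equation}\label{mom}
\dt n+\frac1\eps\Div m=0,\qquad\dt m+\frac{c_0}\eps\nabla\sigma=\Lambda-\Div\Pi,\qquad\dt q+\frac1\eps\sqrt{\tfrac23}\Div m=\Omega .
\end{equation}
It follows that
\begin{gather}
\dt u=\PP(\Lambda-\Div\Pi),\qquad\dt\theta=\tfrac35\Omega,\qquad\dt\rho=-\Div j,\qquad\dt E=\nabla\times B-j,\label{slow0}\\
\dt\sigma+\frac{c_0}\eps\Div w=\Sigma_1:=\sqrt{\tfrac25}\,\Omega,\qquad\dt w+\frac{c_0}\eps\nabla\sigma=\Sigma_2:=\QQ(\Lambda-\Div\Pi).\label{fast0}
\end{gather}
With $W=|E|^2+|B|^2$, the Maxwell equations give the momentum and energy balances
\begin{equation}\label{poy}
\Lambda=\Div(E\otimes E+B\otimes B)-\tfrac12\nabla W-\dt(E\times B),\qquad E\cdot j=-\tfrac12\dt W-\Div(E\times B).
\end{equation}
From the definitions, the relation $\rho=\Div E$, \eqref{prod} and the equations above, we get
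\begin{equation}\label{basic}
\begin{gathered}
\|(S,a)\|_{H^N}\le C\mathsf e,\qquad\|\nabla(S,a)\|_{H^{k+1}}+\|(\rho,E)\|_{H^{k+2}}+\|(\Pi,\Xi,j)\|_{H^N}\le C\mathsf d,\\
\|(\Lambda,E\cdot j)\|_{H^{k+2}\cap L^1}\le C\mathsf{ed},\qquad\|(\Sigma_1,\Sigma_2,\dt\theta)\|_{H^{k+2}}+\|\dt S\|_{H^{k+1}}\le C\mathsf d .
\end{gathered}
\end{equation}

The next lemma gives the laws of Newton, Fourier and Ohm with remainders. The algebra is classical; see \cite{BGL} and \cite[Section 4]{YZ}.

\begin{lem}\label{const}
We have
\begin{align*}
\Pi&=-\kappa_0\big(\nabla m+\nabla m^T-\tfrac23(\Div m)I\big)+m\otimes m-\tfrac13|m|^2I+\eps(\dt X_1+Y_1),\\
\Xi&=-\tfrac53\kappa_1\nabla q+\tfrac53qm+\eps(\dt X_2+Y_2),\\
j&=\rho m+\eta(E+m\times B-\nabla\rho)+\eps(\dt X_3+Y_3),
\end{align*}
where, for $l=1,2,3$,
\begin{equation}\label{XY}
\|X_l\|_{H^N}\le C\min\{\mathsf e,\eps\mathsf d\},\qquad\|Y_l\|_{k+2,1}\le C\mathsf d,\qquad\|X_l(0)\|_{L^1}\le C\|U_0\|_{L^1}.
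\end{equation}
\end{lem}

\begin{proof}
For $h\in N_0$ we have $\Gamma(\chi_0,h)=-L_1h$, because $Lh=0$. We also have $\Gamma(h,h)=-\frac12L(h^2/\chi_0)$; this is the term of order $s^2$ in the identity $Q(Me^{sh/\chi_0},Me^{sh/\chi_0})=0$. Moreover,
$$(v\times B)\cdot\nabla_vP_dg=0,\qquad-(v\times B)\cdot\nabla_vP_0f=v\chi_0\cdot(m\times B).$$
Multiplying the kinetic equations by $\eps$, we thus obtain
\begin{align}
L\phi&=v\cdot\nabla P_0f+\tfrac12L\big((P_0f)^2/\chi_0\big)+\eps(\dt f+v\cdot\nabla\phi-J_1),\label{Lphi}\\
L_1\psi&=v\chi_0\cdot(\nabla\rho-E-m\times B)+\rho L_1P_0f+\eps(\dt g+v\cdot\nabla\psi-J_2),\label{Lpsi}
\end{align}
where
\begin{align*}
J_1&=E\cdot(\tfrac v2-\nabla_v)g-(v\times B)\cdot\nabla_v\psi+\Gamma(\phi,f)+\Gamma(P_0f,\phi),\\
J_2&=E\cdot(\tfrac v2-\nabla_v)f-(v\times B)\cdot\nabla_v\phi+\Gamma(\psi,f)+\Gamma(P_dg,\phi).
\end{align*}

We pair \eqref{Lphi} with $\zeta_1=L^{-1}A_1$ and $\zeta_2=L^{-1}A_2$, and \eqref{Lpsi} with $\zeta_3=L_1^{-1}(v\chi_0)$. The left sides become $\Pi$, $\Xi$ and $j$. On the right we use $P_1(v\cdot\nabla P_0f)=A_1:\nabla m+A_2\cdot\nabla q$. By isotropy and parity, the linear terms then give the stated terms with $\kappa_0$, $\kappa_1$ and $\eta$. The quadratic terms are the Gaussian integrals
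$$
\tfrac12\big((P_0f)^2/\chi_0,A_1\big)=m\otimes m-\tfrac13|m|^2I,\qquad\tfrac12\big((P_0f)^2/\chi_0,A_2\big)=\tfrac53qm,\qquad\rho(P_0f,v\chi_0)=\rho m .
$$
This proves the three identities with
\begin{gather*}
X_l=(P_1f,\zeta_l),\qquad Y_l=(v\cdot\nabla\phi-J_1,\zeta_l)\qquad(l=1,2),\\
X_3=(P_rg,\zeta_3),\qquad Y_3=(v\cdot\nabla\psi-J_2,\zeta_3).
\end{gather*}

The bounds on $X_l$ are immediate. Since $\nu\zeta_l\in L^2(\R^3_v)$, the transport term in $Y_l$ is the divergence of a function with $H^N$ norm at most $C\mathsf d$. Each term of $J_1$ and $J_2$ contains a factor $E$, $\phi$, $\psi$, $\nabla_v\phi$ or $\nabla_v\psi$. Hence \eqref{Gam} and \eqref{prod} give $\|\nu^{-1}(J_1,J_2)\|_{H^{k+2}\cap L^1}\le C\mathsf{ed}$. The bound on $Y_l$ now follows from \eqref{low}.
\end{proof}

\subsection{Approximation of the slow variables}

Define
$$
R^{nl}(S)=(-E\times B,0,0),\qquad F^{nl}(S)=\big(\Div(E\otimes E+B\otimes B-u\otimes u),\,-\Div(\theta u),\,-\rho u-\eta u\times B\big).
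$$
By \eqref{poy}, the NSMF system is the system \eqref{lin} with source $\dt R^{nl}(S)+F^{nl}(S)$, together with $\Div u=\Div B=0$.

\begin{lem}\label{slow}
The slow variables solve \eqref{lin} with source
$$\Phi=\dt R^{nl}(S)+F^{nl}(S)+\eps(\dt R+F),$$
where $R\in C([0,\infty);L^2)$ and
\begin{equation}\label{RF}
\begin{gathered}
\|(R^\sharp,R_3)\|_{H^k}\le C\mathsf e,\qquad\|R^\sharp\|_{H^{k+1}}+\|F^\sharp\|_{k-1,\frac32}+\|F_3\|_{H^{k+1}}\le C\mathsf d,\\
\|R^\sharp(0)\|_{0,\frac32}\le C\big(\mathsf e(0)+\|U_0\|_{L^1}\big).
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
Insert Lemma \ref{const} and the first identity of \eqref{poy} into \eqref{slow0}. Gradients may be dropped from $\Phi_1$. The three components of $\Phi-\dt R^{nl}(S)-F^{nl}(S)$ are then
\begin{equation}\label{extra}
\begin{aligned}
&-\Div\big(\eps(\dt X_1+Y_1)+u\otimes w+w\otimes u\big)-\PP\Div(w\otimes w),\\
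&-\Div\Big(\tfrac35\eps(\dt X_2+Y_2)+\theta w+\sqrt{\tfrac25}(\sigma u-\kappa_1\nabla\sigma)\Big)-\sqrt{\tfrac25}\Div(\sigma w)+\tfrac{\sqrt6}5\eps E\cdot j,\\
&-\eps(\dt X_3+Y_3)-\rho w-\eta w\times B .
\end{aligned}
\end{equation}

Call a function a \emph{small flux} if it equals $\eps(\dt X+Y)$ with
$$
\|X\|_{H^{k+1}}\le C\mathsf e,\qquad\|\nabla X\|_{H^{k+1}}+\|Y\|_{k+1,\frac12}\le C\mathsf d,\qquad\|X(0)\|_{1,\frac12}\le C\big(\mathsf e(0)+\|U_0\|_{L^1}\big).
$$
By \eqref{low}, a small flux in the third component satisfies \eqref{RF}, and so does the divergence of a small flux in the first two. The functions $\eps(\dt X_l+Y_l)$ are small fluxes by \eqref{XY}. By \eqref{mom} and \eqref{basic}, so is
\begin{equation}\label{gradsig}
\nabla\sigma=\frac\eps{c_0}(\Lambda-\Div\Pi-\dt m).
\end{equation}

Next we treat the products of a slow and an acoustic variable. By \eqref{fast0}, $a=\eps(\dt Z+Z')$, where
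$$
Z=-\frac1{c_0}\big(\Delta^{-1}\Div w,\ \nabla\Delta^{-1}\sigma\big),\qquad Z'=\frac1{c_0}\big(\Delta^{-1}\Div\Sigma_2,\ \nabla\Delta^{-1}\Sigma_1\big).
$$
These functions belong to $L^6$, and they satisfy $\|\nabla Z\|_{H^{k+1}}\le C\mathsf e$ and $\|\nabla Z'\|_{H^{k+1}}\le C\mathsf d$. If $h$ is a component of $S$, then
$$ah=\eps\big(\dt(Zh)+Z'h-Z\dt h\big).$$
The first inequality of \eqref{prod}, with $l=l'=k+1$, and \eqref{basic} give
$$
\|Zh\|_{k+1,\frac12}\le C\mathsf e^2,\qquad\|h\nabla Z\|_{H^{k+1}}+\|Z\nabla h\|_{H^{k+1}}+\|Z'h-Z\dt h\|_{k+1,\frac12}\le C\mathsf{ed}.
$$
So $ah$ is a small flux.

Three terms of \eqref{extra} remain. Since $w\cdot\nabla w$ and $\sigma\nabla\sigma$ are gradients, \eqref{fast0} gives
\begin{align*}
\PP\Div(w\otimes w)&=\PP(w\Div w)=\frac\eps{c_0}\PP\big(w\Sigma_1+\sigma\Sigma_2-\dt(\sigma w)\big),\\
\Div(\sigma w)&=\frac\eps{c_0}\Big(\sigma\Sigma_1+w\cdot\Sigma_2-\tfrac12\dt(\sigma^2+|w|^2)\Big).
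\end{align*}
The products under $\dt$ are bounded by $C\mathsf e\min\{\mathsf e,\mathsf d\}$ in $H^{k+1}$ and by $C\mathsf e^2$ in $L^1$. The other products, and the last term $E\cdot j$, are bounded by $C\mathsf{ed}$ in $H^{k+1}\cap L^1$. This proves \eqref{RF}. The continuity of $R$ follows from that of $U$ in $H^{N-1}$.
\end{proof}

\subsection{Approximation of the acoustic variables}

Let $z$ be defined from $a=(\sigma,w)$ by \eqref{z}, and let $z^*$ be its complex conjugate.

\begin{lem}\label{fast}
We have
\begin{equation}\label{zeq}
\dt z-\cA z=h_0+h_1+\eps(\dt X_4+Y_4)+G,
\end{equation}
where, for $\tau=0,1$ and $h'_\tau:=\dt h_\tau+i\tau c_0\eps^{-1}|D|h_\tau$,
\begin{gather}
\|h_\tau\|_{k+1,\frac32}\le C\mathsf e,\qquad\|h'_\tau\|_{k,\frac32}\le C\mathsf d,\label{hb}\\
\|X_4\|_{k+2,1}\le C\min\{\mathsf e,\eps\mathsf d\},\qquad\|Y_4\|_{k+1,\frac32}\le C\mathsf d.\label{X4}
\end{gather}
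The function $G$ is a finite sum of terms $\cR\partial_{x_l}(a'b)$ and $\cR(a'bb')$, where $a'$ is a component of $a$ and $b,b'$ are components of $(S,a)$. For $2<r<\infty$ and $\frac1p=\frac12+\frac1r$ it satisfies
\begin{gather}
\|G\|_{W^{2,4/3}}\le C\mathsf e^2,\qquad\|G\|_{W^{k+2,p}}\le C_r\,\mathsf e\,\|a\|_{W^{N,r}},\label{G1}\\
\|G\|_{k+1,\frac12}\le C\mathsf d\,\|\nabla a\|_{H^{k+1}},\qquad\|G\|_{k,\frac32}\le C\mathsf d\,\|a\|_{H^{k+1}}.\label{G2}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{fast0}, $\dt z-ic_0\eps^{-1}|D|z=\Sigma:=\Sigma_1+i\cR_0\Sigma_2$. Insert Lemma \ref{const} for $\Pi$, for $\Xi$, and for the current in $\Lambda$. The linear terms of $\Sigma$ are
$$
\tfrac{\sqrt{10}}3\kappa_1\Delta q+\tfrac43i\kappa_0\Delta\cR_0w=\kappa_2\Delta z+\tfrac13(\kappa_1-2\kappa_0)\Delta z^*+\tfrac{\sqrt{10}}3\kappa_1\Delta\theta .
$$
The nonlinear terms without a factor $\eps$ are
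$$
\Psi(m,q)=-\tfrac{\sqrt{10}}3\Div(qm)+i\cR_0\Big(\rho E+\big(\rho m+\eta(E+m\times B-\nabla\rho)\big)\times B-\Div\big(m\otimes m-\tfrac13|m|^2I\big)\Big).
$$
Since $\dt X_3\times B=\dt(X_3\times B)+X_3\times(\nabla\times E)$, we obtain \eqref{zeq} with
\begin{gather*}
h_0=\tfrac{\sqrt{10}}3\kappa_1\Delta\theta+\Psi(u,\theta),\qquad h_1=\tfrac13(\kappa_1-2\kappa_0)\Delta z^*,\qquad G=\Psi(m,q)-\Psi(u,\theta),\\
X_4=-\sqrt{\tfrac25}\Div X_2+i\cR_0(X_3\times B-\Div X_1),\\
Y_4=-\sqrt{\tfrac25}\Div Y_2+\tfrac2{\sqrt{15}}E\cdot j+i\cR_0\big(Y_3\times B+X_3\times(\nabla\times E)-\Div Y_1\big).
\end{gather*}

The bounds \eqref{X4} follow from \eqref{XY}, \eqref{basic}, \eqref{low} and \eqref{prod}. Up to the multiplier $\cR_0$, the function $\Psi(u,\theta)$ is a sum of quadratic and cubic monomials in $S$ with at most one derivative. Hence
$$\|\Psi(u,\theta)\|_{k+1,\frac32}\le C\mathsf e^2,\qquad\|\dt\Psi(u,\theta)\|_{k,\frac32}\le C\mathsf e\|\dt S\|_{H^{k+1}}.$$
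Also $h_1'=\frac13(\kappa_1-2\kappa_0)\Delta\Sigma^*$. So \eqref{hb} follows from \eqref{basic} and $\|\Delta h\|_{l,2}\le C\|h\|_{H^{l+2}}$.

The form of $G$ follows from $m-u=w$ and $q-\theta=\sqrt{2/5}\,\sigma$. For \eqref{G1} we use the Leibniz rule and H\"older's inequality, placing all derivatives of $b$ or $bb'$ in $L^2$. We also use that $\cR$ is bounded on $L^p$ for $1<p<\infty$, and that $H^N\subset W^{3,4}$. Finally, \eqref{G2} follows from \eqref{low}, \eqref{prod} and $\|\nabla b\|_{H^{k+1}}+\|bb'\|_{H^{k+1}}\le C\mathsf d$. For its first inequality, one first expands $\partial_{x_l}(a'b)$ by the product rule.
\end{proof}

\section{Diffusion limit}\label{sect4}

\subsection{Energy estimate}

We quote the following uniform energy inequality. Its periodic counterpart is \cite[Theorem 1.1]{JL}.

\begin{lem}[{\cite[Lemma 4.3]{YZ}}]\label{energy}
For every integer $l\ge4$ there are $\delta>0$ and $C>0$, independent of $\eps\in(0,1)$, with the following property. If $\|U_0\|_{D^l}\le\delta$, then \eqref{VMB} has a unique global solution, and there is a functional $\cE_l$ such that
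$$
C^{-1}\|U\|^2_{D^l}\le\cE_l\le C\|U\|^2_{D^l},\qquad\frac d{dt}\cE_l+\cD_l\le0 .
$$
\end{lem}

We treat two cases together. In the case $\gamma=0$ we assume $K_0=\|U_0\|_{D^N}\le\delta_0$. In the case $\gamma=\frac34$ we assume $\|U_0\|_{D^{N+2}}\le\delta_0$ and $U_0\in L^1$, and we put $K_{3/4}=K$. In both cases Lemma \ref{energy} gives
\begin{equation}\label{small}
\sup_t\mathsf e(t)+\|\mathsf d\|_{L^2(0,\infty)}\le CK_0\le C\delta_0 ,
\end{equation}
so Section \ref{sect3} applies when $\delta_0$ is small. Since $f=P_0f+\eps\phi$ and $g=P_dg+\eps\psi$, the bounds \eqref{Gam} and \eqref{prod} give
\begin{equation}\label{Hb}
\|\nu^{-\frac12}\eps(H^1,H^2)\|_{H^k\cap L^1}\le C\mathsf e(\mathsf e+\eps\mathsf d),\qquad\|\nu^{-\frac12}v\cdot\nabla(f,g)\|_{H^k}\le C(\mathsf e+\eps\mathsf d).
\end{equation}

For data that are small in $L^1$ and in a weighted space, the decay in the next lemma is \cite[Lemma 4.4]{YZ}. Our proof combines the time weights used in \cite{DS,YZ} with Fourier splitting \cite{Schon}.

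\begin{lem}\label{decay}
We have $\sup_t\jb t^\gamma\mathsf e(t)+[\mathsf d]_\gamma\le CK_\gamma$.
\end{lem}

\begin{proof}
By \eqref{small} we may assume $\gamma=\frac34$. Take the Fourier transform of \eqref{VMB} in $x$ and pair it with $\hat U$. The transport terms and the linear coupling terms are skew-adjoint. Write $\|\hat U\|^2=\|\hat f\|^2+\|\hat g\|^2+|\hat E|^2+|\hat B|^2$. By \eqref{coer}, \eqref{PH}, \eqref{basic} and \eqref{Hb}, for almost every $\xi$,
$$
\tfrac12\dt\|\hat U\|^2+\mu\|\nu^{\frac12}(\hat\phi,\hat\psi)\|^2\le C\mathsf{ed}\,\|\hat U\|+C\mathsf e(\mathsf e+\mathsf d)\|\nu^{\frac12}(\hat\phi,\hat\psi)\| .
$$
Let $\ell(T)$ be the essential supremum over $\xi$ of $\sup_{t\le T}\|\hat U(t,\xi)\|$. Integrating in time and using \eqref{small}, we get
\begin{equation}\label{ell}
\ell(T)\le C\|U_0\|_{L^1}+C\|\mathsf{ed}\|_{L^1(0,T)}+C\|\mathsf e(\mathsf e+\mathsf d)\|_{L^2(0,T)}\le CK+C\delta_0\|\mathsf e\|_{L^2(0,T)}<\infty .
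\end{equation}

For $l\in\{N,N+1\}$, $t\le T$ and $r>0$, splitting the frequencies at $|\xi|=r$ gives
$$
\cE_l\le C\cD_{l+1}+C\|(P_0f,B)\|^2_{L^2}\le C\big(\cD_{l+1}+r^{-2}\cD_l+r^3\ell(T)^2\big).
$$
Choose $r^2$ to be a large constant times $\jb t^{-1}$. For $\beta\in\{1,2\}$, Lemma \ref{energy} then yields
$$
\frac d{dt}\big(\jb t^\beta\cE_l\big)+\tfrac12\jb t^\beta\cD_l\le C\jb t^{\beta-1}\cD_{l+1}+C\ell(T)^2\jb t^{\beta-\frac52}.
$$
Since $\int_0^\infty\cD_{N+2}\,dt\le CK^2$, the choice $(l,\beta)=(N+1,1)$ gives $\int_0^T\jb t\cD_{N+1}\,dt\le C(K+\ell(T))^2$. The choice $(l,\beta)=(N,2)$ then gives
$$\mathsf e(t)\le C(K+\ell(T))\jb t^{-\frac34},\qquad t\le T.$$
Inserting this into \eqref{ell} shows that $\ell(T)\le CK$ when $\delta_0$ is small. This proves the bound on $\mathsf e$. The bound on $\mathsf d$ follows from $\int_t^\infty\mathsf d^2\,ds\le\cE_N(t)$.
\end{proof}

\begin{lem}\label{micro}
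Let $h=(P_1f-e^{tL/\eps^2}P_1f_0,\ P_rg-e^{tL_1/\eps^2}P_rg_0)$. Then $\|h(t)\|_{H^k}\le CK_\gamma\eps\jb t^{-\gamma}$.
\end{lem}

\begin{proof}
The pair $h$ takes values in $N_0^\bot\times N_1^\bot$, vanishes at $t=0$, and solves
$$
\dt h-\frac1{\eps^2}\,{\rm diag}(L,L_1)h=\frac1\eps\Big(P_1(\eps H^1-v\cdot\nabla f),\ P_r(\eps H^2-v\cdot\nabla g+v\chi_0\cdot E)\Big).
$$
Pair this with $h$ in $H^k$. By \eqref{coer}, \eqref{Hb} and Young's inequality,
$$\frac d{dt}\|h\|^2_{H^k}+\frac c{\eps^2}\|h\|^2_{H^k}\le C(\mathsf e^2+\eps^2\mathsf d^2).$$
By Lemma \ref{decay}, the contribution of $\mathsf e^2$ to $\|h(t)\|^2_{H^k}$ is at most $CK_\gamma^2\eps^2\jb t^{-2\gamma}$. That of $\eps^2\mathsf d^2$ is at most $C\eps^2\big(e^{-ct/2}\|\mathsf d\|^2_{L^2}+\|\mathsf d\|^2_{L^2(t/2,t)}\big)$, which obeys the same bound.
\end{proof}

\subsection{Convergence rate}

\begin{lem}\label{slowrate}
The system \eqref{NSMF} has a unique solution $\bar S=(\bar m,\bar q,\bar\rho,\bar E,\bar B)$ in $L^\infty(0,\infty;H^N)$. It satisfies
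$$\|\bar S(t)\|_{H^N}\le CK_\gamma\jb t^{-\gamma},\qquad\tn{S_\eps-\bar S}_{k,\gamma}\le CK_\gamma\eps .$$
\end{lem}

\begin{proof}
Let $\eps,\eps'\in(0,1)$ and $\tilde S=S_\eps-S_{\eps'}$. Then $\tilde S(0)=0$, and $\tn{\tilde S}_{k,\gamma}$ is finite by \eqref{basic} and Lemma \ref{decay}.

Each quadratic expression in $R^{nl}$ or $F^{nl}$ has a difference that is a sum of products $h\tilde h$, where $\tilde h$ is a component of $\tilde S$ and $\|h\|_{H^{k+1}}\le C\delta_0$. By \eqref{prod} with $l'=k+1$,
$$
\|h\tilde h\|_{H^k}\le C\delta_0\|\tilde S\|_{H^k},\qquad\|h\tilde h\|_{k+1,\frac12}\le C\delta_0\|\nabla\tilde S\|_{H^k}.
$$
The first two components of $F^{nl}$ are divergences, and $R^{nl}_3=0$. Therefore
$$
\cN_\gamma\big(R^{nl}(S_\eps)-R^{nl}(S_{\eps'}),\ F^{nl}(S_\eps)-F^{nl}(S_{\eps'})\big)\le C\delta_0\tn{\tilde S}_{k,\gamma}.
$$
By Lemma \ref{decay}, the remainders in Lemma \ref{slow} satisfy $\cN_\gamma(R,F)\le CK_\gamma$. The last bound of \eqref{RF} is needed here only when $\gamma=\frac34$. Lemma \ref{linlem} now gives
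$$\tn{\tilde S}_{k,\gamma}\le C\delta_0\tn{\tilde S}_{k,\gamma}+CK_\gamma(\eps+\eps'),$$
and the first term on the right is absorbed when $\delta_0$ is small.

Thus $S_\eps$ converges as $\eps\to0$ to some $\bar S$ that satisfies the two stated bounds. Passing to the limit in Lemma \ref{slow}, in the sense of distributions, shows that $\bar S$ solves \eqref{NSMF}.

For uniqueness, add to \eqref{NSMF} its consequence
$$\dt\bar\rho+\eta\bar\rho-\eta\Delta\bar\rho=-\Div(\bar\rho\bar m+\eta\bar m\times\bar B).$$
The difference $\tilde S$ of two solutions in $L^\infty(0,\infty;H^4)$ then satisfies
$$\frac d{dt}\|\tilde S\|^2_{L^2}+2\eta\|\nabla\tilde\rho\|^2_{L^2}\le C'\|\tilde S\|_{L^2}\big(\|\tilde S\|_{L^2}+\|\nabla\tilde\rho\|_{L^2}\big),$$
with $C'$ depending on their norms. By Gronwall's inequality it vanishes.
\end{proof}

We turn to the acoustic variables. Fix $\Upsilon\in C_c^\infty(\R^3)$ with $\Upsilon(\xi)=1$ for $|\xi|\le1$. The multiplier $\Upsilon(\eps D)$ is bounded on every $L^p$, $1\le p\le\infty$, uniformly in $\eps$. Define $z_G$ and $z_R$ by
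\begin{equation}\label{zsplit}
z(t)=e^{t\cA}z(0)+z_G(t)+z_R(t),\qquad z_G(t)=\Upsilon(\eps D)\int_0^te^{(t-s)\cA}G(s)\,ds .
\end{equation}

\begin{lem}\label{zR}
We have $\|\nabla z_R(t)\|_{H^{k+1}}\le CK_\gamma\eps\jb t^{-\gamma}$. In the case $\gamma=\frac34$ we also have $\|z_R(t)\|_{L^2}\le CK\eps$.
\end{lem}

\begin{proof}
By \eqref{zeq},
$$z_R=(1-\Upsilon(\eps D))\big(z-e^{t\cA}z(0)\big)+\Upsilon(\eps D)\big(z^{(0)}+z^{(1)}+z^{(2)}\big),$$
where $z^{(0)}$, $z^{(1)}$ and $z^{(2)}$ are the Duhamel integrals of $h_0$, $h_1$ and $\eps(\dt X_4+Y_4)$. The first term has frequencies $|\xi|\ge1/\eps$. Since $N=k+3$, its $H^{k+2}$ norm is at most $C\eps(\mathsf e(t)+e^{-\kappa_2t}\mathsf e(0))$.

For $\tau=0,1$, let $\cA_\tau=\cA+i\tau c_0\eps^{-1}|D|$. Then $\partial_s(e^{(t-s)\cA}h_\tau)=e^{(t-s)\cA}(h'_\tau-\cA_\tau h_\tau)$, and so
$$
\cA_\tau z^{(\tau)}(t)=e^{t\cA}h_\tau(0)-h_\tau(t)+\int_0^te^{(t-s)\cA}h'_\tau(s)\,ds .
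$$
The symbol of $\cA_\tau$ has modulus at least $c_0|\xi|/\eps$. Hence \eqref{hb}, Lemma \ref{decay} and \eqref{I1} with $l=k+1$ give
$$\|\nabla z^{(\tau)}(t)\|_{H^{k+1}}\le CK_\gamma\eps\jb t^{-\gamma}.$$
If $\gamma=\frac34$, then \eqref{heat}, \eqref{hb} and \eqref{L1t} also give
$$\|z^{(\tau)}(t)\|_{L^2}\le C\eps\big(\mathsf e(0)+\mathsf e(t)+\|\mathsf d\|_{L^1}\big)\le CK\eps .$$

Finally, an integration by parts gives
$$
z^{(2)}(t)=\eps X_4(t)-\eps e^{t\cA}X_4(0)+\int_0^te^{(t-s)\cA}\big(\eps\cA X_4+\eps Y_4\big)\,ds .
$$
On the support of $\Upsilon(\eps\xi)$, the symbol of $\eps\cA$ is bounded by $C|\xi|$. By \eqref{X4}, $\|\nabla X_4\|_{k+1,3/2}+\eps\|Y_4\|_{k+1,3/2}\le C\eps\mathsf d$. After the cutoff, the integral is therefore bounded in $H^{k+2}$ by $CK_\gamma\eps\jb t^{-\gamma}$, by \eqref{I1} with $l=k+2$. The same bound holds for $\eps X_4(t)$. By \eqref{X4} and \eqref{heat}, the remaining term satisfies
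$$\|e^{t\cA}X_4(0)\|_{L^2}+\jb t\|\nabla e^{t\cA}X_4(0)\|_{H^{k+1}}\le C\mathsf e(0).$$
This proves the lemma.
\end{proof}

\begin{lem}\label{prep}
Suppose that $P_{||}f_0=0$. Then $\sup_t\|\nabla a(t)\|_{H^{k+1}}\le CK_0\eps$. In the case $\gamma=\frac34$ we also have $\sup_t\|a(t)\|_{H^{k+1}}\le CK\eps$.
\end{lem}

\begin{proof}
Here $z=z_G+z_R$. By \eqref{I1} with $\gamma=0$ and $l=k+1$, \eqref{G2} and \eqref{small},
$$
\sup_t\|\nabla z_G\|_{H^{k+1}}\le C\delta_0\sup_t\|\nabla a\|_{H^{k+1}},\qquad\sup_t\|z_G\|_{H^{k+1}}\le C\delta_0\sup_t\|a\|_{H^{k+1}}.
$$
The suprema on the right are finite, and the Sobolev norms of $a$ and $z$ are equivalent. So these terms can be absorbed, and Lemma \ref{zR} gives the result.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
We have
$$P_0f-P_{||}f-\bar f=(u-\bar m)\cdot v\chi_0-\sqrt{\tfrac53}(\theta-\bar q)\tilde h_0.$$
Hence Lemmas \ref{micro} and \ref{slowrate} give, for both values of $\gamma$,
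\begin{equation}\label{perp}
\|P_\bot U^{err}_\eps(t)\|_{H^k}\le CK_\gamma\eps\jb t^{-\gamma}.
\end{equation}
By \eqref{z} and \eqref{zsplit}, the coefficients of $P_{||}U^{err}_\eps$ are real or imaginary parts of functions $\cR(z_G+z_R)$. Lemma \ref{zR} gives
\begin{equation}\label{zRinf}
\|\cR z_R(t)\|_{W^{k,\infty}}\le C\|\nabla z_R(t)\|_{H^{k+1}}\le CK_\gamma\eps\jb t^{-\gamma}.
\end{equation}
It remains to estimate $z_G$ in the case $\gamma=\frac34$.

\emph{Step 1: dispersion of $a$.} The function $z(0)$ is a sum of multipliers $\cR$ applied to moments of $f_0$. By the Gagliardo-Nirenberg inequality, these moments are bounded in $W^{2,4/3}$ by $C\|f_0\|_{L^1}^{1/2}\|f_0\|_{H^4}^{1/2}\le CK$. We apply \eqref{d1} to the first two terms of \eqref{zsplit}, using \eqref{G1}, and Lemma \ref{zR} to the third. Since $\mathsf e(s)^2\le CK\jb s^{-3/4}$, we obtain
$$
\|a(t)\|_{L^4}\le CK\Big(\frac\eps t\Big)^{\frac12}+CK\int_0^t\Big(\frac\eps{t-s}\Big)^{\frac12}\jb s^{-\frac34}ds+CK\eps\le CK\eps^{\frac12}\big(1+t^{-\frac12}\big).
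$$
Put $\alpha=1/(N+2)$ and $r=2/(1-\alpha)$. Then $N=(1-2\alpha)(N+2)$ and $\frac1r=\frac{2\alpha}4+\frac{1-2\alpha}2$. Lemma \ref{energy} gives $\|a\|_{H^{N+2}}\le CK$, so interpolation yields
\begin{equation}\label{ar}
\|a(t)\|_{W^{N,r}}\le C\|a(t)\|_{L^4}^{2\alpha}\|a(t)\|_{H^{N+2}}^{1-2\alpha}\le CK\eps^\alpha(1+t^{-\alpha}).
\end{equation}

\emph{Step 2: the remaining power of $\eps$.} The exponent $p=2/(2-\alpha)$ satisfies $\frac1p=\frac12+\frac1r$. By \eqref{d2}, \eqref{G1}, \eqref{ar} and Lemma \ref{decay},
$$
\|\cR z_G(t)\|_{W^{k,\infty}}\le CK^2\eps\int_0^t(t-s)^{\alpha-1}\jb{t-s}^{-\frac34}(1+s^{-\alpha})\jb s^{-\frac34}\,ds .
$$
For $t\le2$ the integral is bounded, because $\int_0^t(t-s)^{\alpha-1}s^{-\alpha}ds=\pi/\sin\pi\alpha$. Let $t\ge2$, and recall that $\alpha\le\frac16$. The part $s\le t/2$ is at most $Ct^{\alpha-7/4}t^{1/4}\le Ct^{-3/4}$. The part $s\ge t/2$ is at most $Ct^{-3/4}$, because $s^{\alpha-1}\jb s^{-3/4}$ is integrable on $(0,\infty)$. Thus
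$$\|\cR z_G(t)\|_{W^{k,\infty}}\le CK^2\eps\jb t^{-\frac34}.$$
Together with \eqref{perp} and \eqref{zRinf}, this proves \eqref{main}.

By \eqref{d3}, $\|U^{ac}_\eps(t)\|_{\cX^k}$ is bounded by the last term of \eqref{main2}. The same is true of $\|U^{col}_\eps(t)\|_{\cX^k}$, which is at most $CKe^{-ct/\eps^2}$ by \eqref{coer}. This proves \eqref{main2}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
The first bound of \eqref{noL1} is \eqref{perp} with $\gamma=0$. Each function $\partial_{x_l}(a'b)$ or $a'bb'$ occurring in $G$ is bounded by $C\mathsf e^2\le CK_0$ in $W^{k+2,1}\cap H^{k+2}$. So \eqref{d3} gives
$$
\|\cR z_G(t)\|_{W^{k-1,\infty}}\le CK_0\int_0^\infty\Big(1+\frac s\eps\Big)^{-1}\jb s^{-1}ds\le CK_0\,\eps\ln\frac2\eps .
$$
With \eqref{zRinf}, this proves the second bound. If $P_{||}f_0=0$, then $U^{ac}_\eps=0$, and Lemma \ref{prep} gives $\|a\|_{W^{k,\infty}}\le CK_0\eps$.
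\end{proof}

\subsection{Optimality of the rate}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
In this proof $C_K$ denotes constants that depend on $K$, but not on $\eps$ or $t$. Recall that $W=|E|^2+|B|^2$, and put
$$\Theta=\theta-\bar q+\frac{\sqrt6}{10}\,\eps W,\qquad\text{so that}\qquad\Theta(0)=\frac{\sqrt6}{10}\,\eps W(0).$$
We start from $\dt\theta=\frac35\Omega$. We use Lemma \ref{const} for $\Xi$, \eqref{poy} for $E\cdot j$, and \eqref{gradsig} for $\nabla\sigma$. The result is an equation in divergence form,
\begin{equation}\label{Theta}
\dt\Theta-\kappa_1\Delta\Theta=\Div(V_1+\eps V_2+\eps\dt V_3),
\end{equation}
where
\begin{gather*}
V_1=\bar q\bar m-qm-\tfrac{\sqrt6}5\eps E\times B,\qquad V_2=\tfrac{\sqrt6}5\kappa_1\big(\Lambda-\Div\Pi-\tfrac12\nabla W\big)-\tfrac35Y_2,\\
V_3=-\tfrac{\sqrt6}5\kappa_1m-\tfrac35X_2 .
\end{gather*}
By \eqref{prod}, $\|W\|_{H^1}\le C\mathsf{ed}$. So \eqref{basic}, \eqref{XY} and Lemmas \ref{decay} and \ref{slowrate} give
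\begin{gather*}
\|V_1(s)\|_{L^1}\le C_K\jb s^{-\frac34}\big(\eps\jb s^{-\frac34}+\|a(s)\|_{L^2}\big),\qquad\|V_2(s)\|_{0,1}\le C\mathsf d(s),\\
\|V_3(s)\|_{L^2}\le C_K\jb s^{-\frac34},\qquad\|V_3(0)\|_{L^1}\le C_K .
\end{gather*}

Let $t\ge1$. Applying $e^{\kappa_1t\Delta}$ to Duhamel's formula for \eqref{Theta}, we get
$$
e^{\kappa_1t\Delta}\Theta(t)-e^{2\kappa_1t\Delta}\Theta(0)=\int_0^te^{\kappa_1(2t-s)\Delta}\Div(V_1+\eps V_2+\eps\partial_sV_3)\,ds .
$$
Here $2t-s\ge t$, and we estimate the right side in $L^2$ by \eqref{heat}. The term with $V_1$ is at most
$$C_Kt^{-\frac54}\big(\eps+\mathcal J(t)\big),\qquad\text{where}\qquad\mathcal J(t)=\int_0^t\jb s^{-\frac34}\|a(s)\|_{L^2}\,ds .$$
The term with $V_2$ is at most $C\eps t^{-1}\|\mathsf d\|_{L^1}\le C_K\eps t^{-1}$. After an integration by parts, the term with $V_3$ is at most
$$
C\eps\Big(t^{-\frac12}\|V_3(t)\|_{L^2}+t^{-\frac54}\|V_3(0)\|_{L^1}+t^{-\frac32}\int_0^t\|V_3\|_{L^2}\,ds\Big)\le C_K\eps t^{-\frac54}.
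$$
Moreover $\|W(t)\|_{L^2}\le C_Kt^{-3/2}$, and the heat semigroup is a contraction on $L^2$. Hence
\begin{equation}\label{low2}
\frac{t^{3/4}}\eps\|\theta(t)-\bar q(t)\|_{L^2}\ge\frac{\sqrt6}{10}\,t^{\frac34}\|e^{2\kappa_1t\Delta}W(0)\|_{L^2}-C_Kt^{-\frac14}-C_K\frac{\mathcal J(t)}{\eps\sqrt t}.
\end{equation}

Since $W(0)\in L^1$, Plancherel's theorem and dominated convergence give
$$
\lim_{t\to\infty}t^{\frac34}\|e^{2\kappa_1t\Delta}W(0)\|_{L^2}=(16\pi\kappa_1)^{-\frac34}\int_{\R^3}W(0)\,dx=(16\pi\kappa_1)^{-\frac34}\|(E_0,B_0)\|^2_{L^2}>0 .
$$
The function under this limit does not depend on $\eps$.

For general data, $\mathcal J(t)\le C_K$ by Lemma \ref{decay}. The last term of \eqref{low2} is then at most $C_KT_0^{-1/2}$ for $t\ge T_0\eps^{-2}$. If $P_{||}f_0=0$, then $\mathcal J(t)\le C_K\eps t^{1/4}$ by Lemma \ref{prep}, and the same term is at most $C_KT_0^{-1/4}$ for $t\ge T_0$.

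Finally, $\frac{\sqrt6}{10}>\frac15$ and $|(f-\bar f,\tilde h_0)|=\sqrt{5/3}\,|\theta-\bar q|$. In both cases \eqref{lower} follows by taking $T_0$ large.
\end{proof}

\end{document}
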